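# Exact stability range and breakup of inhomogeneous bird formations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a flock of unequal birds can hold a formation, and what it does when it cannot, in the horseshoe-vortex model of Jiang and Uchida. For any flock size, with nearest-neighbor or all-to-all interaction, a steady formation exists if and only if no smaller subflock can sustain the speed of the whole. We construct a Lyapunov function for the full dynamics, in which the circulation depends on speed. For arbitrary wingspans between 1 and 1.5 times the standard value, it determines the final speed of every bird, independently of the initial positions. For one modified bird with nearest-neighbor coupling, we obtain the exact stability range. Its lower end depends on position, whereas its upper end is the same at all interior positions. With all-to-all coupling, the range is governed by a position-independent condition in the bulk of a large flock.

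## I. Introduction

Birds in a V or an echelon fly in the upwash of their neighbors and thereby lower their induced drag [1,2]. Measurements of heart rate and position support this picture [3,4]. By Munk's stagger theorem [5], the streamwise offset of two wings does not change their total saving, but only how it is shared. A bird that falls back receives a larger share, so the wake supplies a restoring force [1].

Sugimoto established the existence and stability of U-shaped formations of identical, elliptically loaded wings [6]. Unequal birds have been treated in prescribed configurations [2,7] and with adaptive rules [8]. Other studies ask which positions maximize the benefit, for fixed wings [9] or for a flapping pair [10].

The closest work is that of Jiang and Uchida [11], who coupled horseshoe vortices to longitudinal equations of motion. They derived the spacing of identical birds with nearest-neighbor coupling, and analyzed the linear stability of three such birds without the speed dependence of the circulation. They then simulated 13 birds, one of which had a modified wingspan, and found that the tolerated range widens toward the leader. No analytical stability criterion was obtained for larger or inhomogeneous flocks.

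Related questions have been solved for abstract networks with saturating attraction. Aeyels and De Smet characterized clusters by inequalities over subsets [12], and Bürger, Zelazo, and Allgöwer combined convex optimization with a Lyapunov argument [13]. We borrow both ideas. Those theorems do not apply directly here, because the circulation varies inversely with speed and the wake force does not derive from a potential.

We solve the steady problem of Ref. [11] for all flock sizes and wingspans. We then show that the nonpotential part of the force obeys a bound that separates over individual birds, which yields convergence and breakup results for the nonlinear dynamics. Finally, we derive the stability range of one modified bird and show that its position dependence changes when the interaction is not truncated.

## II. Model

We use the model and dimensionless units of Ref. [11]. All forces are divided by the drag constant $2C_D/\mathrm{AR}$, which is absorbed in the masses $m_j>0$.

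### A. Solo flight

A bird of span ratio $\lambda_j$ flying alone at speed $U>0$ experiences the net force

$$f_j(U)=2H\lambda_j^4-\lambda_j^2U^2-\lambda_j^4U^{-2},\tag{1}$$

where $H=(U_0^2+U_0^{-2})/2\ge1$ and $U_0$ is the cruising speed of the standard bird. The force decreases for $U\ge\lambda_j^{1/2}$. The bird can fly alone if $\lambda_jH\ge1$. In that case $f_j\ge0$ between the speeds $U_j^-$ and $U_j^+\ge\lambda_j^{1/2}$, where

$$(U_j^\pm)^2=\lambda_j^2H\pm\sqrt{\lambda_j^4H^2-\lambda_j^2}.\tag{2}$$

### B. Aerodynamic interaction

The bound vortex of bird $j$ has length $l_j=\pi\lambda_j/2$, and transverse positions are fixed. The wingtip overlap of Ref. [11] leaves a transverse gap $g=(\pi/2)\alpha(\lambda_i+\lambda_j-1)$ between adjacent bound vortices, which we assume positive. Here $\alpha=(4-\pi)/2\pi$, and we also write $\beta=1+\alpha$.

At a distance $x$ behind a horseshoe vortex of half-width $a$, the upwash for $|y|>a$ is

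$$v_z=\frac{\Gamma}{4\pi}\int_{-a}^{a}\frac{dy'}{\eta^2}\left(1+\frac{x}{\sqrt{x^2+\eta^2}}\right),\qquad \eta=y-y'.\tag{3}$$

The integrand has the antiderivative $-(x+\sqrt{x^2+\eta^2})/(x\eta)$ in $\eta$, so Eq. (3) equals the sum of the three Biot–Savart terms of Ref. [11]. Integrating over the bound vortices of both birds, we define

$$c_{ij}=\iint\frac{dy\,dy'}{\eta^2},\qquad S_{ij}(x)=\frac1{c_{ij}}\iint\frac{\sqrt{x^2+\eta^2}}{\eta^2}\,dy\,dy'.\tag{4}$$

The function $S_{ij}$ is even, with $S_{ij}''>0$ and $S_{ij}(x)>|x|$. Its derivative $\sigma_{ij}=S_{ij}'$ is odd and increases from $-1$ to $1$. For a pair separated by a gap $g$,

$$c_{ij}=\ln\left[1+\frac{l_il_j}{g(g+l_i+l_j)}\right].\tag{5}$$

Extending one integral in Eq. (4) over a half-line shows that the $c_{ij}$ on one side of bird $j$ sum to at most $\ln(1+l_j/g)$, where $g$ is the adjacent gap.

### C. Formation flight

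Since $\Gamma_j\propto\lambda_j^2/U_j$, the equations of motion for the flock $\Lambda=\{1,\dots,N\}$, $N\ge2$, are $\dot x_j=U_j$ and

$$m_j\dot U_j=f_j(U_j)+\sum_{i}\frac{w_{ij}}{U_iU_j}\left[1+\sigma_{ij}(x_i-x_j)\right],\tag{6}$$

$$w_{ij}=\kappa\lambda_i^2\lambda_j^2c_{ij},\qquad \kappa=2e_{\rm O}/\pi^2.\tag{7}$$

We set $w_{jj}=0$, and in the nearest-neighbor approximation $w_{ij}=0$ for $|i-j|>1$. Sections III and IV apply to both interaction ranges. We take the Oswald efficiency in the range $1/2\le e_{\rm O}\le1$, so that $0.101<\kappa<0.203$.

We write $d_j=\sum_iw_{ij}$ and $w(A,B)=\sum_{i\in A,j\in B}w_{ij}$. An omitted argument of $\sigma_{ij}$ is $x_i-x_j$, so that $\sigma_{ji}=-\sigma_{ij}$.

## III. Analytical Results for Steady Formations

### A. Existence and uniqueness

Let all birds fly at speed $V$, and put $z=V^2$. Equation (6) becomes

$$\phi_{\lambda_j}(z)+\sum_iw_{ij}(1+\sigma_{ij})=0,\qquad \phi_\lambda(z)=\lambda^4(2Hz-1)-\lambda^2z^2.\tag{8}$$

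For a subflock $A\subseteq\Lambda$, we introduce the concave quadratic

$$F_A(z)=\sum_{j\in A}\phi_{\lambda_j}(z)+w(A,A).\tag{9}$$

The total force on $A$, flying at speed $V$ without the other birds, is $F_A/z$. Summing Eq. (8) over $A$ gives

$$F_A(z)=-\sum_{j\in A,\,i\notin A}w_{ij}(1+\sigma_{ij}).\tag{10}$$

Since $1+\sigma_{ij}>0$, a steady formation requires

$$F_\Lambda(z)=0,\qquad F_A(z)<0\quad\text{for all }\emptyset\ne A\subsetneq\Lambda.\tag{11}$$

To prove the converse, we set $h_j=\phi_{\lambda_j}(z)+d_j$. Equation (8) is then the stationarity condition of

$$\Phi(x)=\sum_{i<j}w_{ij}S_{ij}(x_i-x_j)-\sum_jh_jx_j.$$

The first condition in Eq. (11) gives $\sum_jh_j=0$, so $\Phi$ is invariant under translation. We use the level sets $A(t)=\{j:x_j>t\}$ and the identity $\sum_{j\in A}h_j=F_A+w(A,\Lambda\setminus A)$ to obtain

$$\sum_{i<j}w_{ij}|x_i-x_j|-\sum_jh_jx_j=-\int_{\min x}^{\max x}F_{A(t)}(z)\,dt.\tag{12}$$

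Because $S_{ij}(x)>|x|$, the function $\Phi$ grows at least linearly with $\max x-\min x$ and attains a minimum. It is also strictly convex modulo translation, because the interaction graph is connected.

*Hence a steady formation of speed $\sqrt z$ exists if and only if Eq. (11) holds, and its shape is unique.* This is a cut condition of the type introduced by Gale for network flows [14].

As a reference case, consider identical standard birds, for which $w_{ij}=w_{|i-j|}$ is nonincreasing in $|i-j|$. Moving the members of $A$ to consecutive sites cannot decrease $w(A,A)$. Therefore

$$F_A\le|A|\epsilon-\chi(|A|),\qquad \epsilon=\phi_1(z)+2\sum_{k\ge1}w_k,\qquad \chi(\ell)=2\sum_{k\ge1}\min(k,\ell)\,w_k,\tag{13}$$

with equality for consecutive birds. The speed is fixed by $\epsilon=\chi(N)/N$. Since $\chi(\ell)/\ell$ is strictly decreasing, Eq. (11) holds for every $N$.

### B. Linear stability analysis

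Small displacements $X$ from a steady formation obey $\mathbf M\ddot X+\mathbf Q\dot X+\mathbf PX=0$, where $\mathbf M=\mathrm{diag}(m_j)$ and

$$\begin{aligned}(\mathbf PX)_j&=V^{-2}\sum_iw_{ij}\sigma_{ij}'\,(X_j-X_i),\\ (\mathbf Qu)_j&=-f_j'(V)u_j+V^{-3}\sum_iw_{ij}(1+\sigma_{ij})(u_i+u_j).\end{aligned}\tag{14}$$

The matrix $\mathbf P$ is symmetric and positive semidefinite, and its kernel is spanned by $\mathbf 1=(1,\dots,1)^T$. Using $u_j(u_i+u_j)\ge-u_i^2/4$ and $0<1+\sigma_{ij}<2$, we find

$$u^T\mathbf Qu\ge\frac2{V^3}\sum_j\lambda_j^2(V^4-\nu_j^4)u_j^2,\qquad \nu_j^4\equiv\lambda_j^2+\frac{d_j}{4\lambda_j^2}.\tag{15}$$

Suppose that $V>\nu_j$ for all $j$. For an eigenvalue $\mu\ne0$ with mode $X$, we multiply the eigenvalue equation by $\bar\mu X^\dagger$ and take the real part:

$$\mathrm{Re}\,\mu\,\left(|\mu|^2X^\dagger\mathbf MX+X^\dagger\mathbf PX\right)=-|\mu|^2\,\mathrm{Re}\,X^\dagger\mathbf QX<0.$$

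Moreover, $\det(\mu^2\mathbf M+\mu\mathbf Q+\mathbf P)=\mu p\,\mathbf 1^T\mathbf Q\mathbf 1+O(\mu^2)$, where $p>0$ is the common cofactor of $\mathbf P$. The zero eigenvalue, which represents translation, is therefore simple.

*Thus a steady formation with $V>\max_j\nu_j$ is exponentially stable.* A convenient sufficient condition is

$$Hz\ge1+\rho/8,\qquad \rho=\kappa\max_j\sum_ic_{ij}.\tag{16}$$

Indeed, Eq. (11) for the largest bird alone gives $z^2>\lambda_{\max}^2(2Hz-1)$, while $\nu_j^4\le\lambda_{\max}^2(1+\rho/4)$.

Equation (14) also gives $\mathbf 1^T\mathbf Q\mathbf 1=-2F_\Lambda'(z)/V$. At the smaller of two distinct roots of $F_\Lambda$, the determinant is negative for small $\mu>0$ and positive for large $\mu$, so the formation is unstable. From now on, the flock speed refers to the larger root.

## IV. Analytical Results for the Nonlinear Dynamics

### A. Asymptotic states

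We define an *asymptotic state* as a set of speeds $V_j>0$ and numbers $\tau_{ij}=-\tau_{ji}\in[-1,1]$ such that

$$f_j(V_j)+\sum_i\frac{w_{ij}(1+\tau_{ij})}{V_iV_j}=0,\qquad \tau_{ij}=1\ \text{ if }V_i>V_j.\tag{17}$$

A steady formation is the case $V_j=V$, $\tau_{ij}=\sigma_{ij}$.

When every bird can fly alone, we construct such a state by repeatedly removing the fastest subflock, in analogy with Fujishige's decomposition [15]. Let $Y$ be the set of birds already assigned a speed, which is initially empty. For a nonempty set $A$ of remaining birds, put

$$G_A(U)=\frac{F_A(U^2)}{U^2}+\frac2U\sum_{j\in A,\,i\in Y}\frac{w_{ij}}{V_i}.\tag{18}$$

Let $v$ be the largest speed at which some $G_A$ is nonnegative. Then $v\ge U_j^+$ for every remaining bird, and $G_A(v)\le0$ for all $A$. We choose a maximal set $C$ with $G_C(v)=0$, assign it the speed $v$, and add it to $Y$.

At the next step, the force on a remaining set $A$ at speed $v$ equals $G_{A\cup C}(v)-G_C(v)$, which is negative by maximality. This force decreases for $U\ge v$, because $v\ge\lambda_j^{1/2}$ for all $j\in A$. The successive speeds are thus strictly decreasing, and we set $\tau_{ij}=1$ when $i$ is assigned before $j$.

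It remains to choose $\tau_{ij}$ within $C$. Let $h_j=v^2G_{\{j\}}(v)+w(\{j\},C)$. Equation (12), applied to $C$ with $v^2G_A(v)$ in place of $F_A$, gives

$$\sum_{j\in C}h_jx_j\le\sum_{i<j\in C}w_{ij}|x_i-x_j|\quad\text{for all }x.$$

The right side is the support function of the compact convex set of vectors $(-\sum_{i\in C}w_{ij}\tau_{ij})_{j\in C}$ with admissible $\tau$. Hence $h$ belongs to this set, which is Eq. (17).

### B. Lyapunov function

Consider any asymptotic state, whether or not the birds can fly alone. With $u_j=U_j-V_j$, we define

$$E=\sum_j\frac{m_ju_j^2}{2}+\sum_{i<j}\frac{w_{ij}}{V_iV_j}\left[S_{ij}(x_i-x_j)-\tau_{ij}(x_i-x_j)\right].\tag{19}$$

Here $\tau_{ij}$ multiplies the separation, and $E\ge0$. Subtracting Eq. (17) from Eq. (6), we obtain

$$\begin{aligned}\dot E={}&\sum_ju_j[f_j(U_j)-f_j(V_j)]+\sum_{i<j}\frac{w_{ij}}{V_iV_j}(\sigma_{ij}-\tau_{ij})(V_i-V_j)\\&+\sum_{i,j}w_{ij}(1+\sigma_{ij})\,u_j\left(\frac1{U_iU_j}-\frac1{V_iV_j}\right).\end{aligned}\tag{20}$$

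The second sum is nonpositive by Eq. (17). The third arises from the speed dependence of the circulation. The inequality of arithmetic and geometric means bounds each of its terms using bird $i$ alone:

$$\begin{aligned}u_j\left(\frac1{U_iU_j}-\frac1{V_iV_j}\right)&=\frac1{U_i}+\frac1{V_i}-\frac{U_j}{V_iV_j}-\frac{V_j}{U_iU_j}\\&\le\left(U_i^{-1/2}-V_i^{-1/2}\right)^2\le\frac{(U_i+V_i)u_i^2}{8U_i^2V_i^2}.\end{aligned}\tag{21}$$

The last step uses $(U+V)(\sqrt U+\sqrt V)^2\ge8UV$. Evaluating the first sum with Eq. (1), we arrive at

$$\dot E\le-\sum_j\lambda_j^2(U_j+V_j)\left(1-\frac{\nu_j^4}{U_j^2V_j^2}\right)u_j^2.\tag{22}$$

This estimate holds for all separations, masses, and flock sizes.

Suppose that a trajectory exists for all $t\ge0$ and satisfies

$$\liminf_{t\to\infty}U_j(t)V_j>\nu_j^2\quad\text{for all }j.\tag{23}$$

Then $E$ eventually decreases, and the speeds and accelerations stay bounded. Each $u_j^2$ is integrable and uniformly continuous, so it tends to zero.

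If the state is a steady formation, then $|\tau_{ij}|<1$, and $E$ also bounds the separations. The limit set in relative coordinates is compact and invariant, with all speeds equal to $V$. It therefore consists of the unique steady formation.

*Hence Eq. (23) implies $U_j(t)\to V_j$, together with convergence of the shape when the state is a steady formation.* For a formation with $V>\max_j\nu_j$, Eq. (22) also gives an explicit basin of attraction. Equation (23) holds whenever the initial $E$ exceeds its steady value by less than $\min_jm_j(V-\nu_j^2/V)^2/2$.

### C. Global convergence and breakup

Assume that every bird can fly alone and that $U_j(0)\ge U_j^-$. The wake force is positive, so $m_j\dot U_j>f_j(U_j)$. The speeds therefore stay away from zero, the quadratic drag bounds them above, and $\liminf U_j\ge U_j^+$. Equation (23) then follows for all initial positions, provided that the speeds of Sec. IV A satisfy

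$$U_j^+V_j>\nu_j^2\quad\text{for all }j.\tag{24}$$

We now show that Eq. (24) always holds if $1\le\lambda_j\le3/2$ for all $j$. The gaps next to bird $j$ are at least $\alpha l_j$. Thus $\sum_ic_{ij}\le2c_0$ with $c_0=\ln(\beta/\alpha)<2.12$, and

$$\nu_j^4\le\lambda_j^2+2.385\kappa<\lambda_j^2+0.49.$$

If $\lambda_jH\ge1.02$, Eq. (2) gives $(U_j^+)^4>1.49\lambda_j^2$. Equation (24) follows from $V_j\ge U_j^+$.

If $\lambda_jH<1.02$, both $\lambda_j$ and $H$ are below $1.02$. The fastest subflock, with squared speed $z$, contains a bird $k$ with $\phi_{\lambda_k}(z)+d_k\ge0$. This gives $z^2\le\frac94(2Hz-1+2\kappa c_0)<\frac92Hz$, so every $V_i^2$ is below $4.6$.

Take a neighbor $i$ of bird $j$. Using $\lambda_i\lambda_j\ge\lambda_i+\lambda_j-1$ and $\lambda_i+\lambda_j<2.52$ in Eq. (5), we have

$$c_{ij}\ge\ln\left[1+\frac1{\alpha(2.52\beta-\alpha)}\right]>1.3.$$

Label this pair $k,k'$ so that $\tau_{k'k}\ge0$, which implies $1\le V_k\le V_{k'}$. Keeping only the partner $k'$ in Eq. (17) for bird $k$ yields

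$$(V_k^2-1)^2\ge1.3\kappa\,(1+\tau_{k'k})\frac{V_k}{V_{k'}}.\tag{25}$$

The factor multiplying $1.3\kappa$ is at least 1 when the two speeds coincide. Otherwise it equals $2V_k/V_{k'}>0.93$. Equation (25) then gives $V_k^2>1.34$, so the factor again exceeds 1.

Consequently, $V_j^2\ge1+\sqrt{1.3\kappa}$. Since $(U_j^+)^2\ge\lambda_j$, Eq. (24) follows from $\sqrt{1.3\kappa}>0.02+2.385\kappa$. This holds at both ends of our range of $\kappa$, and hence throughout it by concavity.

*For any $N$, any wingspans in $[1,3/2]$, any initial positions, and any $U_j(0)\ge U_j^-$, the speeds therefore converge to the values constructed in Sec. IV A.* The initial speed $U_0$ used in Ref. [11] is included.

Let $z$ be the larger root of $F_\Lambda$. We have $z>1$ and $F_A(1)\ge0$, so $F_A(z)\le0$ implies that $F_A$ is negative beyond $z$. This leaves three cases.

1. If Eq. (11) holds, the flock converges to its unique formation, which is exponentially stable by Eq. (24).
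2. If $F_A(z)>0$ for some $A$, the flock breaks up and the fastest subflock pulls ahead.
3. In the borderline case, all speeds tend to $\sqrt z$. The separations are unbounded, since a bounded trajectory would have a steady formation in its limit set.

In particular, the formation of identical standard birds attracts all these trajectories for every $N$.

## V. Analytical Results for a Localized Inhomogeneity

We now take $N\ge4$ and give bird $i\le(N+1)/2$ the span ratio $\lambda\ge1/2$, with all other birds standard. We write $s=\lambda^2$. The coupling of the modified bird to a neighbor is

$$\tilde w(\lambda)=\kappa s\,c(\lambda),\qquad c(\lambda)=\ln\frac{\beta(1+\alpha\lambda)}{\alpha(1+\beta\lambda)}<c_0.\tag{26}$$

The standard coupling $w=\tilde w(1)$ lies between $0.15$ and $0.302$. We have $c'=-1/[(1+\alpha\lambda)(1+\beta\lambda)]$ and $c''>0$. The inequality $\ln y\ge1-1/y$ gives $c\ge1/[\beta(1+\alpha\lambda)]>\lambda|c'|$, so $\tilde w$ is increasing.

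The squared speed of $\ell$ consecutive standard birds with nearest-neighbor coupling is

$$z_\ell=H+\sqrt{H^2-1+2w(1-1/\ell)}.\tag{27}$$

For either interaction range, the flock speed is at least the position of the maximum of $F_\Lambda$, so $z\ge H(N-1+s^2)/(N-1+s)\ge11H/12$. Equation (11) for two adjacent standard birds gives $(z-H)^2>H^2-1+w\ge wH^2$. Together these imply $z>z_2>1.38$. The gap bound below Eq. (5) gives $\rho\le2\kappa\ln(1+2/\alpha)<1.12$, so Eq. (16) holds. *The formation is therefore exponentially stable whenever it exists.*

### A. Nearest-neighbor interaction

Each link divides the flock into two segments. We apply Eq. (10) to the segment that does not contain the modified bird. If it has $\ell$ birds, then

$$\ell\epsilon-2w=-w_{\rm link}(1+\sigma_{\rm link}),\qquad\epsilon=\phi_1(z)+2w.$$

Together with $F_\Lambda=0$, these $N-1$ equations are equivalent to Eq. (8), and each determines one separation. Let $L=N-i\ge2$ be the length of the longer intact segment. The equations are solvable precisely when

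$$0<\epsilon<\frac{2w}{L},\qquad \ell\epsilon>2(w-\tilde w)\quad\text{for }\ell\in\{i-1,L\},\ \ell\ge1.\tag{28}$$

Let $n_i$ be the number of neighbors of the modified bird, so that $n_1=1$ and $n_i=2$ otherwise. Then

$$F_\Lambda=N\epsilon-2w+\delta,\qquad \delta(\lambda,z)=(s-1)\left[s(2Hz-1)+\phi_1(z)\right]+2n_i(\tilde w-w).\tag{29}$$

For $z_2\le z\le z_\infty$, put $t=\sqrt{-\phi_1(z)}\le\sqrt{2w}<0.78$. Then $z\ge1+t$, and the square bracket is at least $(1+2t)/4-t^2>0$. Both terms of $\delta$ thus have the sign of $\lambda-1$.

The second condition in Eq. (28) follows from the first. This is immediate for $\lambda\ge1$. For $\lambda<1$, the equation $F_\Lambda=0$ gives

$$2n_i(w-\tilde w)\le-\delta=N\epsilon-2w<i\epsilon,$$

and it suffices to note that $i/n_i\le\ell$ for each $\ell$ in Eq. (28). *Hence a stable formation exists if and only if*

$$z_{N-i}<z<z_\infty.\tag{30}$$

The flock must be faster than its longest intact segment and slower than an infinite line of standard birds.

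We next convert Eq. (30) into a range of $\lambda$, using $F_\Lambda(z_\infty)=\delta-2w$ and $F_\Lambda(z_L)=\delta+2wi/L$.

For $\lambda\ge1$ we have $F_\Lambda(z_L)>0$, so Eq. (30) is equivalent to $\delta(\lambda,z_\infty)<2w$. The left side increases from zero without bound, and so crosses $2w$ once.

For $\lambda<1$, the function $F_\Lambda$ decreases on $z\ge H$ and is negative at $z_\infty$. Equation (30) is then equivalent to $\delta(\lambda,z_L)>-2wi/L$. The function $\delta$ vanishes at $s=1$ and is convex in $s\ge1/4$, since

$$\partial_s^2\delta=2(2Hz-1)+2n_i\kappa\left(\frac{3c'}{4\lambda}+\frac{c''}4\right)>2-6\kappa>0.$$

At $\lambda=1/2$, we use $(i-1)/L+1-n_i\le0$, $z_L^2\ge2Hz_L-1$, and $z_L\ge1+\sqrt w$ to obtain

$$\delta+\frac{2wi}L\le\phi_{1/2}(z_L)+4\tilde w\le-\frac3{16}(1+\sqrt w)^2+\kappa c_0<0.$$

The last inequality follows from $\kappa c_0<1.43w$ and $w<0.302$. By convexity, there is exactly one crossing in $1/2<\lambda<1$.

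*The stability range is therefore the interval $\lambda_-<\lambda<\lambda_+$, with endpoints fixed by*

$$\delta(\lambda_+,z_\infty)=2w,\qquad \delta(\lambda_-,z_{N-i})=-\frac{2wi}{N-i}.\tag{31}$$

For $i\ge2$, the flock speed does not depend on $i$, whereas $z_{N-i}$ decreases with $i$. The range thus widens strictly toward the center for every $N$, and does so only at its lower end. The upper end is independent of $N$ and of $i\ge2$. It is strictly higher for the outermost bird, because $n_1=1$.

Table I gives the roots of Eq. (31) for $N=13$ and $U_0=18.5/18$, as in Ref. [11], with our choice $e_{\rm O}=0.8$.

**Table I.** Endpoints of the stability range.

| Position $i$ | 1 | 2 | 4 | 7 |
|---|---|---|---|---|
| $\lambda_-$ | 0.991 | 0.983 | 0.957 | 0.858 |
| $\lambda_+$ | 1.084 | 1.075 | 1.075 | 1.075 |

The two ends correspond to different failures. As $\lambda\to\lambda_-$, we have $L\epsilon\to2w$, and the long intact segment moves infinitely far ahead of the modified bird. As $\lambda\to\lambda_+$, we have $\epsilon\to0$, and all separations between standard neighbors diverge together.

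For $N\to\infty$ with $i/N\to\xi$, the lower end obeys $\delta(\lambda_-,z_\infty)=-2w\xi/(1-\xi)$. It depends on position across the entire wing and tends to 1 as $\xi\to0$.

### B. All-to-all interaction

We now retain all pairs, fix $\lambda$ and $\xi>0$, and let $N\to\infty$ with $\xi N\le i\le(N+1)/2$. We regard $\Lambda$ as an interval of an infinite row $\mathbb Z$ whose modified bird is at the origin. Below, $K$ denotes constants that may depend on $\lambda$ and $\xi$ but not on $N$.

For standard birds, Eq. (5) gives $w_k=-\kappa\ln[1-(\beta k)^{-2}]$. Hence

$$\chi(\ell)=2\kappa\beta^{-2}\ln\ell+O(1),\qquad\chi(\ell+1)-\chi(\ell)=O(1/\ell).$$

The modification changes the couplings to the origin by $O(k^{-2})$, and the couplings across it by $O(|j-k|^{-3})$. Therefore

$$\Delta_j\equiv\sum_k|w_{jk}-w_{|j-k|}|\le K(1+|j|)^{-2}.$$

Let $z_*$ be the larger root of $\epsilon(z)=0$ in Eq. (13), and put $h_j^*=\phi_{\lambda_j}(z_*)+\sum_{k\in\mathbb Z}w_{jk}$. We define the margin

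$$M(\lambda)=\inf_A\Big[w(A,\mathbb Z\setminus A)-\Big|\sum_{j\in A}h_j^*\Big|\Big],\tag{32}$$

where $A$ runs over finite nonempty subsets of $\mathbb Z$. It contains no reference to position. We have $M(1)=\chi(1)>0$ by Eq. (13). Since $\sum_j\Delta_j\to0$ as $\lambda\to1$, the margin is positive in a neighborhood of $\lambda=1$.

The flock speed satisfies $z\to z_*$. Because the $\Delta_j$ are summable, Eq. (13) gives, uniformly in $A$,

$$\epsilon=\frac{\chi(N)+O(1)}N,\qquad F_A(z)\le|A|\epsilon-\chi(|A|)+O(1).\tag{33}$$

We also need the quantity $\Psi(B)=F_\Lambda(z)-F_{\Lambda\setminus B}(z)$, which Eq. (11) requires to be positive. Direct substitution gives

$$\begin{aligned}F_A(z)&=\sum_{j\in A}h_j^*-w(A,\mathbb Z\setminus A)+|A|\epsilon+o(1),\\ \Psi(B)&=\sum_{j\in B}h_j^*+w(B,\mathbb Z\setminus B)+|B|\epsilon-2w(B,\mathbb Z\setminus\Lambda)+o(1).\end{aligned}\tag{34}$$

The $o(1)$ terms come from the modified bird alone and are uniform over sets. If $M<0$, a fixed finite set makes $F_A>0$ or $\Psi(B)<0$ for large $N$, so no formation exists.

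Suppose instead that $M>0$, and fix a small $\theta\in(0,1/2)$. For $|A|\le N/\ln^2N$, Eq. (34) gives $F_A\le-M+o(1)$. For $N/\ln^2N<|A|\le(1-\theta)N$, Eq. (33) gives $F_A\to-\infty$ uniformly. It remains to show that $\Psi(B)>0$ for $0<|B|<\theta N$.

We split $B$ at a radius where it is sparse. The Hardy–Littlewood maximal inequality [16] states that, for a finite set $Z\subset\mathbb Z$, at most $3|Z|/\varrho$ integers are centers of an interval in which $Z$ has density above $\varrho$. We apply it to $Z=\{|j|:j\in B\}$ with $\varrho=24|B|/(\xi N)$. This provides an integer $R\in[\xi N/4,\xi N/2]$ around which the density is at most $\varrho$ on every scale.

Let $B_0=B\cap[-R,R]$ and $B_1=B\setminus B_0$. There are at most $K\varrho^24^m$ pairs $j\in B_0$, $k\in B_1$ with $2^m\le|k|-|j|<2^{m+1}$, and each has weight at most $K4^{-m}$. Summing over the $O(\ln N)$ scales gives

$$w(B_0,B_1)\le K\theta|B|\frac{\ln N}N.\tag{35}$$

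The set $B_0$ lies at a distance of order $N$ from both wing tips, so $w(B_0,\mathbb Z\setminus\Lambda)\le K|B_0|/N$. Equation (34) and $M>0$ then give $\Psi(B_0)\ge|B_0|(\epsilon-K/N)$.

The set $B_1$ lies at a distance of order $N$ from the origin. Replacing all couplings by their standard values changes $\Psi(B_1)$ by at most $K|B_1|/N^2$. Equation (13) then yields

$$\Psi(B_1)\ge|B_1|\epsilon-\chi(N)+\chi(N-|B_1|)-K|B_1|/N^2\ge|B_1|(\epsilon-K/N).$$

Combining these bounds,

$$\Psi(B)=\Psi(B_0)+\Psi(B_1)-2w(B_0,B_1)\ge|B|\left(\epsilon-\frac KN-K\theta\frac{\ln N}N\right).\tag{36}$$

Here $K$ does not depend on $\theta$, and $\epsilon\sim2\kappa\beta^{-2}(\ln N)/N$. The right side is positive for small enough $\theta$ and large $N$, which establishes Eq. (11).

*Thus, for all sufficiently large $N$ and at every position $\xi N\le i\le(N+1)/2$, a stable formation exists if $M(\lambda)>0$, and none exists if $M(\lambda)<0$.* A slightly undersized bird is tolerated at every fixed fraction of the wing. With nearest-neighbor coupling, the same bird destroys the formation when that fraction is small enough.

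## VI. Discussion and Conclusion

The position dependence found numerically in Ref. [11] was attributed there to stronger coupling near the leader. In the nearest-neighbor model, Eq. (30) identifies a different cause. A weak bird slows the flock by the same amount at any interior position. Near the tip, however, it leaves a longer intact segment, which is faster and escapes more easily.

The nearest-neighbor approximation reproduces the homogeneous shape well [11], but it does not give the correct stability range of a large flock. The inverse-square tail of the interaction makes the speed deficit of a finite segment of order $(\ln\ell)/\ell$ rather than $1/\ell$. This additional cohesion removes the position dependence from the bulk. Since the effect is logarithmic, we expect the limit to be approached slowly.

Some questions remain open. For birds too small to fly alone, our stability results give an explicit basin of attraction and the conditional statement of Eq. (23), but not convergence from all initial positions. The borderline case $M(\lambda)=0$ is undecided. The model also fixes transverse positions and neglects wake decay and flapping.

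In summary, a steady formation exists exactly when no smaller subflock can sustain its speed. For wingspans between 1 and 1.5 times the standard value, this criterion also decides the outcome of the nonlinear dynamics, and the speeds after breakup are explicit. For one modified bird, it replaces the numerical stability diagram at $N=13$ by an exact range valid for every $N\ge4$.

## Data Availability

No simulations were performed. Table I follows from the scalar equations (31).
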